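\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The connectivity of \v{C}ech complexes of hypercube graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \v{C}ech complex $\N(\I_n,r)$ is the nerve of the closed balls of radius $\frac r2$ about the vertices of the $n$-dimensional hypercube graph. In the cases computed by Adams, Shukla, and Singh with $n\ge r$, its first nonzero reduced homology group lies in dimension $r$. We show that the behavior at large scales is entirely different: uniformly for $n\ge r$, the first nonzero reduced homology and homotopy groups lie in dimension $(\log r)^{1+o(1)}$. Moreover, homology occurs in at least $(\frac18-o(1))r$ dimensions up to $r$. In contrast, we prove that the Vietoris--Rips complex of $\I_n$ at scale $r$ is $\Omega(r^{2/3})$-connected for every $n$. Finally, we show that the inclusion $\N(\I_n,r)\hookrightarrow\N(\I_n,r+1)$ is always null-homotopic. These results answer two questions of Adams, Shukla, and Singh.
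\end{abstract}
\maketitle

\section{Introduction}

Let $\I_n$ be the hypercube graph on the vertex set $\{0,1\}^n$, and let $r\ge0$ be an integer. A set of vertices is a simplex of the \v{C}ech complex $\N(\I_n,r)$ if it lies within distance $\frac r2$ of some point of the geometric realization of $\I_n$. For even $r$, this complex is the nerve of the Hamming balls of radius $\frac r2$. A set of vertices is a simplex of the Vietoris--Rips complex $\VR(\I_n,r)$ if its diameter is at most $r$.

Persistent homology uses such complexes at scales far beyond the reach of the nerve theorem, and hypercubes have become a standard test of what happens there. In practice only low-dimensional homology is computed. It is therefore important to know in which dimension the homology begins. We write $\kappa(n,r)$ for the least $i$ with $\tilde H_i(\N(\I_n,r);\Z)\ne0$.

The complexes $\N(\I_n,r)$ were studied by Adams, Shukla, and Singh~\cite{ASS}. Their results give $\kappa(n,2)=2$ for $n\ge2$ and $\kappa(n,3)=3$ for $n\ge4$, and their computations give $\kappa(4,4)=\kappa(5,4)=4$. They ask whether, at every scale, the reduced homology is concentrated in dimension $r$ and in one other dimension, which is exponential in $r$ \cite[Question~7.2]{ASS}. They also prove that $\N(\I_n,r)\hookrightarrow\N(\I_n,r+2)$ is null-homotopic, and ask whether one step suffices \cite[Question~7.5]{ASS}.

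More has been written on $\VR(\I_n,r)$. The scales $2$ and $3$ are understood~\cite{AA,Shukla,Feng,GMW}, homology classes at larger scales are constructed in~\cite{AV,BFW}, and the top of the homology is studied in~\cite{BEG,Sel}. At the bottom, Bendersky and Grbi\'c~\cite{BG}, and later Bendersky, Elia, and Grbi\'c~\cite{BEG}, use total domination to prove high connectivity when $n$ is close to $r$. Their bounds become vacuous as $n$ grows with $r$ fixed. Frick, Hosseini, and Vasileuski~\cite{FHV} bound the connectivity of certain subcomplexes. For neither the \v{C}ech nor the Vietoris--Rips complex are we aware of an earlier lower bound on the connectivity that tends to infinity with $r$ uniformly in $n$.

Our main result determines the growth of $\kappa(n,r)$ up to a power of $\log\log r$. For $n\ge r$ and $r\to\infty$, Theorems~\ref{thm:lower} and~\ref{thm:upper} give
\[
(2-o(1))\,\frac{\log r}{\log\log r}\ \le\ \kappa(n,r)\ \le\ C\log r\,(\log\log r)^{11},
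\]
where $C$ is an absolute constant. For large $r$ the complex is simply connected, so its connectivity is $\kappa(n,r)-1$. Thus homology begins exponentially earlier than the small cases suggest. Theorem~\ref{thm:upper} also gives homology in every eighth dimension from this upper bound to $r$, so the concentration proposed in \cite[Question~7.2]{ASS} fails at every large scale. In Theorem~\ref{thm:rips} we show that $\VR(\I_n,r)$ is $\Omega(r^{2/3})$-connected for all $n$. The two filtrations are interleaved, yet their connectivities are exponentially far apart. In Theorem~\ref{thm:persistence} we answer \cite[Question~7.5]{ASS} affirmatively.

The lower bound comes from integer programming. The centers of a simplex with $m$ vertices are the lattice points of a polytope with $m$ constraints besides bounds on the variables. Using circuit decompositions as in Cook, Gerards, Schrijver, and Tardos~\cite{CGST}, we contract this set in steps of size $m^{O(m)}$. For the upper bound we construct $(\log r)^{1+o(1)}$ sign vectors of length about $r$ whose orthogonal complement contains almost no sign vectors. Small $\pm1$ systems that force exponentially large solutions are familiar from the work of Alon and Vu~\cite{AlonVu}. Here we need a different construction, because two mutually orthogonal systems must constrain each other. The way we detect homology is a variant of the pairing of maximal simplices with cross-polytopes in~\cite{AV,BFW}.

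Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:frames} derives homology classes from configurations that we call frames, which are constructed in Section~\ref{sec:construction}. Section~\ref{sec:persistence} treats persistence, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Centers}
Let $d$ be the $\ell^1$ metric on $[0,1]^n$. Call a point a \emph{center} if it is a vertex of $\I_n$ (when $r$ is even) or the midpoint of an edge of $\I_n$ (when $r$ is odd). For a set $\sigma$ of vertices, let $C(\sigma)$ be the set of centers within distance $\frac r2$ of every element of $\sigma$. Then $\sigma\in\N(\I_n,r)$ if and only if $C(\sigma)\neq\emptyset$ \cite[Lemma~2.2]{ASS}. Coordinate projections are simplicial, so $\N(\I_n,r)$ retracts onto a copy of $\N(\I_{n'},r)$ whenever $n'\le n$.

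In Sections~\ref{sec:frames} and~\ref{sec:construction} we write the vertices as \emph{sign vectors}, that is, elements of $\{\pm1\}^n$. An edge midpoint then has one entry $0$ and all other entries $\pm1$, and the distance from a vertex $x$ to a center $y$ is $\frac12(n-\ip xy)$. For $n=r$ we obtain
\begin{equation}\label{eq:half}
C(\sigma)=\{\text{centers }y:\ \ip xy\ge0\text{ for all }x\in\sigma\}.
\end{equation}

\subsection*{Simplicial complexes}
We identify a poset with its order complex. Simplicial maps $f,g$ are \emph{contiguous} if $f(\sigma)\cup g(\sigma)$ is always a simplex, and contiguous maps are homotopic. See~\cite{Bjorner} for this background and for the carrier lemma. A complex is $k$-connected if the inclusion of its $k$-skeleton is null-homotopic. We write $\VR(X,D)$ for the Vietoris--Rips complex of a metric space $X$ at scale $D$. We use the following results.

\begin{lemma}[{\cite[Theorem~6.1]{ASS}, \cite[Proposition~3.3]{AV}}]\label{lem:null}
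The inclusions $\N(\I_n,r)\hookrightarrow\N(\I_n,r+2)$ and $\VR(\I_n,r)\hookrightarrow\VR(\I_n,r+1)$ are null-homotopic.
\end{lemma}

\begin{lemma}[Chudnovsky, Meshulam; see \cite{Meshulam,BEG}]\label{lem:CM}
Suppose that, in a nonempty clique complex, every set of at most $2m$ vertices lies in the closed neighborhood of a single vertex. Then the complex is $(m-1)$-connected.
\end{lemma}

\subsection*{Rounding}
For a vertex $v$, the function $d(\cdot,v)$ is affine on $[0,1]^n$ with coefficients $\pm1$. Spencer's discrepancy theorem~\cite{Spencer} and the rounding theorem of Lov\'asz, Spencer, and Vesztergombi~\cite{LSV} therefore give the following.

\begin{lemma}\label{lem:round}
There is an absolute constant $C_0$ such that, for any vertices $v_1,\dots,v_h$ of $\I_n$ and any $b\in[0,1]^n$, some vertex $z$ satisfies $|d(z,v_i)-d(b,v_i)|\le C_0\sqrt h$ for all $i$.
\end{lemma}

\section{Lower bounds on connectivity}\label{sec:lower}

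In both complexes we deform a skeleton into a smaller scale and then apply Lemma~\ref{lem:null}. The next lemma allows us to choose auxiliary points coherently over the skeleton.

\begin{lemma}\label{lem:section}
Let $K$ be a finite complex of dimension at most $k$ with ordered vertices. To each nonempty $\sigma\in K$ assign a nonempty complex $Z(\sigma)$, with $Z(\sigma')\subseteq Z(\sigma)$ whenever $\sigma\subseteq\sigma'$. Suppose that every map from a complex of dimension less than $k$ to $\bigcup_{\sigma'\supsetneq\sigma}Z(\sigma')$ is null-homotopic in $Z(\sigma)$. Let $W$ be the poset of pairs $(\sigma,\tau)$ with $\emptyset\ne\tau\in Z(\sigma)$, ordered by inclusion in both entries. Then the simplicial map $a\colon W\to K$ given by $a(\sigma,\tau)=\min\sigma$ has a right homotopy inverse.
\end{lemma}

\begin{proof}
Let $P$ be the face poset of $K$. The map $a$ is the projection $\pi\colon W\to P$ followed by a homotopy equivalence. Put $W_{\ge\sigma}=\pi^{-1}(P_{\ge\sigma})$ and $W_{>\sigma}=\pi^{-1}(P_{>\sigma})$. We construct a continuous map $s\colon P\to W$ with $s(P_{\ge\sigma})\subseteq W_{\ge\sigma}$ by downward induction on $|\sigma|$.

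The complex $P_{\ge\sigma}$ is a cone over $P_{>\sigma}$, which has dimension less than $k$ and has already been mapped into $W_{>\sigma}$. Since $(\sigma,\tau)\le(\sigma',\tau)$, the inclusion $W_{>\sigma}\hookrightarrow W_{\ge\sigma}$ is homotopic to $(\sigma',\tau)\mapsto(\sigma,\tau)$. This map factors through the inclusion $\bigcup_{\sigma'\supsetneq\sigma}Z(\sigma')\hookrightarrow Z(\sigma)$, so $s$ extends over the cone. Both $\pi s$ and the identity send a chain with least element $\sigma$ into the contractible complex $P_{\ge\sigma}$. They are homotopic by the carrier lemma.
\end{proof}

\begin{lemma}\label{lem:coarse}
Let $\sigma\in\N(\I_n,r)$ have at most $m$ vertices, and put $E=2^m(m+1)m^{m/2}$. For every $D\ge0$, the inclusion $\VR(C(\sigma),D)\hookrightarrow\VR(C(\sigma),D+2E+2)$ is null-homotopic.
\end{lemma}

\begin{proof}
It suffices to find a sequence of maps $\gamma_j\colon C(\sigma)\to C(\sigma)$, from the identity to a constant map, such that
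\begin{equation}\label{eq:comb}
d(\gamma_j(y),\gamma_{j'}(y'))\le d(y,y')+2E+2\qquad\text{whenever }|j-j'|\le1.
\end{equation}
Indeed, consecutive maps are then contiguous.

The \emph{type} of a coordinate $i$ is the pattern $(x_i)_{x\in\sigma}$. There are at most $2^m$ types, and permuting coordinates of the same type preserves $C(\sigma)$. For $0\le j\le n$, let $\gamma_j$ sort the first $j$ entries of $y$ into decreasing order within each type. Sorting does not increase $\ell^1$ distances, and $d(\gamma_j(y),\gamma_{j+1}(y))\le2$. So \eqref{eq:comb} holds for these maps.

A fully sorted center is determined by the vector $u$ of the sums of its entries over each type, and this correspondence is an $\ell^1$ isometry. The sorted points of $C(\sigma)$ correspond to the solutions of
\[
0\le u_t\le n_t,\qquad Au+w=b,\qquad w\ge0,
\]
in which $u$ is integral (for $r$ even) or is integral except for exactly one half-integer entry (for $r$ odd). Here $n_t$ counts the coordinates of type $t$, and $A$ is a $\pm1$ matrix with at most $m$ rows.

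Fix one solution $(u_0,w_0)$. For any solution $(u,w)$, the difference $(u_0-u,w_0-w)$ lies in the kernel of $[A\ I]$, which has dimension at most $2^m$. It is therefore a combination $\sum_ic_i(g_i,h_i)$, with $c_i\ge0$, of at most $2^m$ primitive integer kernel vectors of minimal support, all lying in the same orthant as the difference (see~\cite{CGST}). By Cramer's rule and Hadamard's inequality, $\|g_i\|_1\le(m+1)m^{m/2}$. For $\lambda\in[0,1]$ put
\[
\theta_\lambda(u)=u+\sum_i\lfloor\lambda c_i\rfloor g_i .
\]
Each entry of $\theta_\lambda(u)$ and of its slack vector lies between the corresponding entries of $(u,w)$ and $(u_0,w_0)$. Also $\theta_\lambda(u)-u$ is integral. Hence $\theta_\lambda(u)$ is again a solution, and it lies within $E$ of $(1-\lambda)u+\lambda u_0$. Set $\gamma_{n+j}=\theta_{j/n}\circ\gamma_n$ for $0\le j\le n$, and let $\gamma_{2n+1}$ be constant at $u_0$. Since $\|u-u_0\|_1\le n$, inequality \eqref{eq:comb} follows.
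\end{proof}

\begin{theorem}\label{thm:lower}
Let $m\ge1$. If $r\ge2^{m+4}m^{m/2+3}$, then $\N(\I_n,r)$ is $(m-1)$-connected for every $n$. In particular, $\kappa(n,r)\ge(2-o(1))\log r/\log\log r$ uniformly in $n$.
\end{theorem}

\begin{proof}
Put $k=m-1$, and let $K$ be the $k$-skeleton of $\N(\I_n,r)$. Let $Z(\sigma)$ be the $k$-skeleton of
\[
\VR\bigl(C(\sigma),(m-|\sigma|)(2E+2)\bigr).
\]
By Lemma~\ref{lem:coarse} and cellular approximation, Lemma~\ref{lem:section} applies. It remains to show that $a\colon W\to K$ is null-homotopic in $\N(\I_n,r)$.

Let $(\sigma,\tau)\in W$ and $x=\min\sigma$. If there is a coordinate $i$ with $y_i=1-x_i$ for all $y\in\tau$, let $b(\sigma,\tau)$ be $x$ with one such coordinate changed. Otherwise let $b(\sigma,\tau)=x$. We claim that
\[
d(b(\sigma,\tau),y)\le\tfrac r2-1\qquad\text{for all }y\in\tau.
\]
This is clear in the first case. In the second case, if $x_i\ne y_i$, then either $y_i=\frac12$, or some point of $\tau$ differs from $y$ by at least $\frac12$ in coordinate $i$. The set $\tau$ has at most $k+1$ points and diameter at most $k(2E+2)$. Hence $d(x,y)\le1+4k^2(E+1)$. This is at most $\frac r2-1$ because $r\ge8m^2E$.

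Given a chain $(\sigma_0,\tau_0)<\dots<(\sigma_j,\tau_j)$, choose $y\in\tau_0$. Then $y$ belongs to every $\tau_i$, so it is within $\frac r2$ of every $a(\sigma_i,\tau_i)$ and within $\frac r2-1$ of every $b(\sigma_i,\tau_i)$. Thus $b$ is a simplicial map into $\N(\I_n,r-2)$, and it is contiguous to $a$ in $\N(\I_n,r)$. Now apply Lemma~\ref{lem:null}.
\end{proof}

Vietoris--Rips complexes have an advantage: the barycenter of a simplex is closer to its vertices than the scale requires. Slack of this kind underlies the contractibility results for integer lattices in~\cite{Virk,Zaremsky}. See also~\cite{BS} for lower bounds on the sizes of maximal simplices in $\VR(\I_n,r)$.

\begin{theorem}\label{thm:rips}
There is an absolute constant $c>0$ such that $\VR(\I_n,r)$ is $(m-1)$-connected for every $n$ whenever $1\le m\le cr^{2/3}$.
\end{theorem}

\begin{proof}
Choose $c$ so that $\frac r{2m}\ge C_0\sqrt{3m}+1$. Put $k=m-1$, and let $K$ be the $k$-skeleton of $\VR(\I_n,r)$. For $\sigma\in K$, let $B(\sigma)$ be the set of vertices within $r-\frac r{2m}$ of every element of $\sigma$, and let $Z(\sigma)=\VR(B(\sigma),r-1)$.

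Take at most $2m$ points $z_i\in B(\sigma)$, possibly none. The distance from the barycenter of $\sigma$ to a vertex $v$ is the average of $d(x,v)$ over $x\in\sigma$. So the barycenter is within $r-\frac rm$ of each element of $\sigma$, and within $r-\frac r{2m}$ of each $z_i$. Lemma~\ref{lem:round} rounds it to a point of $B(\sigma)$ within $r-1$ of each $z_i$. Hence $Z(\sigma)$ is nonempty, and it is $k$-connected by Lemma~\ref{lem:CM}.

Apply Lemma~\ref{lem:section}. For $(\sigma,\tau)\in W$, the set $\sigma\cup\tau$ has diameter at most $r$. So $a$ is contiguous in $\VR(\I_n,r)$ to the map $(\sigma,\tau)\mapsto\min\tau$, which takes values in $\VR(\I_n,r-1)$. Lemma~\ref{lem:null} finishes the proof.
\end{proof}

\section{Homology classes from frames}\label{sec:frames}

\begin{definition}\label{def:frame}
A \emph{frame of rank $m$} in $\{\pm1\}^N$ consists of sign vectors $x_1,\dots,x_m$ and $y_1,\dots,y_m$, with $\ip{x_i}{y_i}>0$ and $\ip{x_i}{y_j}=0$ for $i\ne j$, such that the following hold for some $1\le p<m$.
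\begin{enumerate}
\item[(F1)] Every sign vector orthogonal to $x_1,\dots,x_p$ lies in the span of $y_{p+1},\dots,y_m$.
\item[(F2)] Every sign vector orthogonal to $y_{p+1},\dots,y_m$ lies in the span of $x_1,\dots,x_p$.
\item[(F3)] There are two coordinates $c,c'$ outside of which $x_1$ agrees with no other element of $V=\{\pm x_1,\dots,\pm x_m\}$.
\end{enumerate}
\end{definition}

Since there are orthogonal sign vectors, $N$ is even. Condition (F3) is needed only at odd scales.

\begin{proposition}\label{prop:frame}
Suppose that $\{\pm1\}^N$ contains a frame of rank $m$. Then $\Z$ is a direct summand of $\tilde H_{2m-2}(\N(\I_n,N);\Z)$ for all $n\ge N$, and of $\tilde H_{2m}(\N(\I_n,N+1);\Z)$ for all $n\ge N+1$.
\end{proposition}

\begin{proof}
Using the coordinate retractions, we may assume that $n$ equals the scale, so that \eqref{eq:half} applies.

\emph{Scale $N$.} By (F2), no sign vector $x$ is orthogonal to all of the $y_i$. Give $x$ the color $(i,\varepsilon)$, where $i$ is the largest index with $\ip x{y_i}\ne0$ and $\varepsilon$ is the sign of this inner product. If $i\le p$, then (F2) shows that $x$ is a combination of $x_1,\dots,x_i$ whose last coefficient has sign $\varepsilon$. In particular, only $\pm x_1$ receive the colors $(1,\pm)$.

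Suppose that $\sigma$ contains all $2m$ colors and has a center $y$. Using the colors $(i,\pm)$ for $i=1,\dots,p$ in turn, we find that $y$ is orthogonal to $x_1,\dots,x_p$. By (F1), $y=\sum_{j>p}\mu_jy_j$. Let $j$ be the least index with $\mu_j\ne0$, and choose $x\in\sigma$ of color $(j,-\operatorname{sign}\mu_j)$. Then $\ip xy=\mu_j\ip x{y_j}<0$, a contradiction.

The coloring is therefore a simplicial map from $\N(\I_N,N)$ to the boundary of a $(2m-1)$-simplex. It is a bijection on $V$, and $V\setminus\{\varepsilon x_i\}$ has the center $-\varepsilon y_i$. So this $(2m-2)$-sphere is a retract of $\N(\I_N,N)$.

\emph{Scale $N+1$.} Give $(x,t)\in\{\pm1\}^N\times\{\pm1\}$ the color of $x$, except that the four vertices $(\pm x_1,\pm1)$ receive four colors of their own. There are now $2m+2$ colors. A center for these four vertices has last entry $0$, so it has the form $(y,0)$ with $y$ a sign vector. By the previous case, no simplex has all colors. We obtain a simplicial map $\phi\colon\N(\I_{N+1},N+1)\to\partial\Delta^{2m+1}$, and we must find a cycle on which it has degree $\pm1$.

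After changing the sign of a coordinate if necessary, assume $(x_1(c),x_1(c'))=(1,-1)$. Partition $V$ into $V_+$, $V_-$ and $V_0$ according as $(v(c),v(c'))$ is $(1,-1)$, $(-1,1)$, or constant. Lift each $v\in V_0$ to $(v,v(c))$. The six nonconstant vectors $h\in\{\pm1\}^3$ form a hexagon $H$ in $\I_3$. For $v\in V_\pm$, define the lift $v^h$ by writing $h$ in the coordinates $c,c',N+1$.

Order $V_+=\{v_0,\dots,v_l\}$, orient $H$, and form the prism chain
\[
\Gamma_+=\sum_{(h,h')\in H}\ \sum_{i=0}^l(-1)^i\,[v_0^h,\dots,v_i^h,v_i^{h'},\dots,v_l^{h'}].
\]
Define $\Gamma_-$ in the same way, and let $\Gamma$ be the join of $\Gamma_+$, $\Gamma_-$ and the lifted simplex $V_0$. This is a $(2m+1)$-chain in the full simplex on $\{\pm1\}^{N+1}$. Each of its simplices uses one edge $e_+$ of $H$ for $V_+$ and one edge $e_-$ for $V_-$. Since $H$ is a cycle, each simplex of $\partial\Gamma$ omits all lifts of some element of $V$.

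We claim that $\partial\Gamma$ lies in $\N(\I_{N+1},N+1)$. Take a simplex of $\partial\Gamma$, and a center $y\in\{\pm1\}^N$ for the proper subset of $V$ below it. We replace $(y(c),y(c'))$ by a triple $z$ with exactly one zero, so that no inner product decreases.
\begin{itemize}
\item If $(y(c),y(c'))=\pm(1,-1)$, let $z$ be the midpoint of $e_\pm$. Its entries sum to $0$. It has inner product $2$ with both ends of $e_\pm$, and at least $-2$ with every $h$.
\item If $y(c)=y(c')=\beta$, let $z$ have two entries $\beta$. Each of the three choices has a negative inner product with exactly one vertex of $H$. These three vertices are distinct and pairwise nonadjacent, so one choice is nonnegative on $e_+\cup e_-$.
\end{itemize}
This proves the claim.

A simplex of $\Gamma$ with all colors contains the four vertices $(\pm x_1,\pm1)$. By (F3), this forces $e_+=\{(1,-1,\pm1)\}$ and $e_-=\{(-1,1,\pm1)\}$, with $x_1$ and $-x_1$ as the repeated elements. Exactly one simplex of $\Gamma$ has this form, and it does have all colors. Hence $\phi$ sends $\partial\Gamma$ to the fundamental cycle of $\partial\Delta^{2m+1}$, up to sign.
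\end{proof}

\section{Frames of small rank}\label{sec:construction}

A \emph{system} is a pair of families $(x_j)$ and $(y_j)$ of sign vectors of the same length, with a common index set containing a distinguished index $0$. Its \emph{size} is the number of indices, and its \emph{Gram matrix} is $(\ip{x_j}{y_k})$. It is \emph{rigid} if each $y_k$ is the only sign vector having its inner products with all the $x_j$, and the same holds with $x$ and $y$ exchanged.

We first build an exponentially long rigid system that is nearly orthogonal. We then make its Gram matrix bounded, and finally we cancel the Gram matrix exactly.

\subsection{Rigid systems}

\begin{lemma}\label{lem:rigid}
For every sufficiently large integer $L$ there is a positive integer $M=O(L\log^{10}L)$ with the following property. For every even $N_0$ with $2LM\le N_0\le2^L$, there is a rigid system of length $N_0$ and size $O(L\log^2L)$ whose Gram matrix can be made zero by appending $2M$ coordinates.
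\end{lemma}

\begin{proof}
We append $L$ blocks of coordinates. Each block cancels the current Gram matrix. A few vectors are then altered on the block to keep the system rigid, and this creates a much smaller Gram matrix.

\emph{Indices.} Put $q=2\lceil\log_2L\rceil$. Choose $G=2^g$ with $512q\le G<1024q$, and put $D=8q+4g+2$. For large $L$ we have $D\le16q$, so $G\ge32D$. The indices are $0$ and the quadruples
\[
(\ell,t,s,p)\in[L]\times[D]\times\{\pm1\}\times\{0,1\}^g.
\]
We call $\ell$ the \emph{level}. There are $O(Lq^2)$ indices. Encode them as strings in $\{0,1\}^q$ by concatenating fixed-length binary codes of the four entries and padding with zeros, with $0$ encoded as the zero string. This needs only $\log_2L+O(\log\log L)\le q$ bits.

An \emph{admissible set of level $\ell$} is a set $\{(\ell,t,s)\}\times Q$, where $Q$ is a subcube of $\{0,1\}^g$. It is a subcube of $\{0,1\}^q$. Each level has $2D\cdot3^g=O(q^3)$ admissible sets. We also call $\emptyset$ admissible, of level $0$. Put $\chi_A=1-2\cdot\one_A$. An \emph{elementary matrix} is a matrix $s\,\chi_A\otimes\chi_B$, with $s=\pm1$ and $A,B$ admissible.

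\emph{The induction.} We use even block sizes $W_1,\dots,W_{L+1}$, chosen below. Before step $\ell$ we have a rigid system of length $W_1+\dots+W_{\ell-1}$ with two properties:
\begin{enumerate}
\item[(i)] $x_j=x_0$ and $y_j=y_0$ for every index $j$ of level at least $\ell$;
\item[(ii)] the negative of the Gram matrix is a sum of $W_\ell$ elementary matrices $s_i\,\chi_{A_i}\otimes\chi_{B_i}$, where $A_i$ and $B_i$ have level less than $\ell$, and at least one of them is empty or has level $\ell-1$.
\end{enumerate}
We start with the system of length zero, writing the zero matrix as a sum of cancelling pairs $\pm\chi_\emptyset\otimes\chi_\emptyset$.

Step $\ell$ appends one coordinate for each term $i$ in (ii). There are $O(Lq^6)$ possible triples $(A_i,B_i,s_i)$. Arrange the coordinates with a given triple into $G\times G$ \emph{grids}, leaving fewer than $G^2$ over. This gives each coordinate in a grid a position $(p(i),p'(i))\in\{0,1\}^g\times\{0,1\}^g$. Give the leftover coordinates arbitrary positions.

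The \emph{tests} $T_1,\dots,T_D$ are the following sets of new coordinates:
\begin{itemize}
\item for each $f\in[q]$ and $\varepsilon\in\{0,1\}$, the set of $i$ such that every element of $A_i$ has $f$-th bit $\varepsilon$, and the corresponding set for $B_i$, together with the complements of these $4q$ sets;
\item the two sets on which $s_i$ has a prescribed value;
\item the $4g$ sets on which one bit of $p(i)$ or of $p'(i)$ has a prescribed value.
\end{itemize}
The complement of a test is a test. For $j=(\ell,t,s,p)$, put
\[
R_j=\{i\in T_t: s_i=s,\ p(i)=p\},\qquad R'_j=\{i\in T_t:s_i=s,\ p'(i)=p\}.
\]
For all other indices $j$, put $R_j=R_j'=\emptyset$. Let $\rho_i(j)=\one_{R_j}(i)$ and $\rho_i'(j)=\one_{R_j'}(i)$, and define
\[
x_j(i)=\chi_{A_i}(j)-2\rho_i(j),\qquad y_j(i)=s_i\bigl(\chi_{B_i}(j)-2\rho'_i(j)\bigr).
\]
These entries are signs, because $A_i$ and $B_i$ contain no index of level $\ell$. Property (i) holds for the next step.

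\emph{Rigidity.} For a sign vector $y$, let $F(y)$ be the set of new coordinates with $y(i)=-s_i$. If $j$ has level $\ell$, then $x_j-x_0=-2\cdot\one_{R_j}$ by (i), and $s_i$ is constant on $R_j$. So the inner products of $y$ with the $x_j$ determine each $|F(y)\cap R_j|$. They therefore determine $|F(y)\cap T_t|$ for every test, and also $|F(y)|$.

The complement of $F(y_k)$ in the new block is a union of tests. If $k$ has level $\ell$, this holds because $F(y_k)=R_k'$. Otherwise $F(y_k)=\{i:k\in B_i\}$. Since $B_i$ is empty or a subcube, $k\notin B_i$ holds exactly when there is a bit in which every element of $B_i$ differs from $k$.

Now let $y$ have the same inner products as $y_k$. Then $F(y)$ misses each of these tests, so $F(y)\subseteq F(y_k)$, and the two sets have the same size. Thus $y=y_k$ on the new block. The rigidity of the previous system gives $y=y_k$ on the old coordinates too. The argument for $x_k$ is the same, using the sets $R'_j$ and $F(x)=\{i:x(i)=-1\}$.

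\emph{The new Gram matrix.} By (ii), it equals
\begin{equation}\label{eq:residual}
\sum_is_i\bigl(4\rho_i\otimes\rho'_i-2\rho_i\otimes\chi_{B_i}-2\chi_{A_i}\otimes\rho_i'\bigr).
\end{equation}
Consider one grid, with sign $s$. It meets $T_t$ in a product $Q_t\times Q'_t$ of subcubes, or in the empty set, in which case we take $Q_t=Q'_t=\emptyset$. Summing over the grid gives
\[
\sum_i\rho_i=\sum_t|Q_t'|\,\one_{\{(\ell,t,s)\}\times Q_t},\qquad
\sum_i\rho_i\otimes\rho_i'=\sum_{t,t'}\one_{\{(\ell,t,s)\}\times(Q_t\cap Q_{t'})}\otimes\one_{\{(\ell,t',s)\}\times(Q'_t\cap Q'_{t'})},
\]
and a formula for $\sum_i\rho_i'$ like the first. Since $2\cdot\one_A=\chi_\emptyset-\chi_A$, the grid contributes at most $4DG+4D^2\le G^2/4$ elementary matrices to \eqref{eq:residual}.

For a leftover coordinate, $\rho_i$ and $\rho_i'$ are sums of at most $D$ indicators of singletons of level $\ell$. So it contributes at most $4D+4D^2$ elementary matrices. All leftover coordinates together contribute at most $M$, for a fixed $M=O(Lq^6G^2D^2)=O(Lq^{10})$.

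Hence the negative of \eqref{eq:residual} is a sum of at most $W_\ell/4+M$ elementary matrices of the kind required in (ii) for step $\ell+1$. Their number is even, since they arise in twos and fours. After padding with cancelling pairs, any even $W_{\ell+1}\ge W_\ell/4+M$ is allowed.

\emph{The block sizes.} Put $U=N_0/2-LM$ and $W_\ell=2M+2\lfloor 2^{-\ell}U+\frac12\rfloor$. These sizes are allowed, and $W_{L+1}=2M$. The identity $\sum_{\ell\ge1}\lfloor2^{-\ell}U+\frac12\rfloor=U$ gives $W_1+\dots+W_L=N_0$. After step $L$, property (ii) shows that $2M$ further coordinates, with $x_j(i)=\chi_{A_i}(j)$ and $y_j(i)=s_i\chi_{B_i}(j)$, cancel the Gram matrix.
\end{proof}

\begin{lemma}\label{lem:bounded}
With the notation of Lemma~\ref{lem:rigid}, there is a system of length $N_0+2M+2$ and size $O(L\log^{10}L)$ with the following properties.
\begin{enumerate}
\item[(a)] $\ip{x_j}{y_k}\in\{0,\pm4\}$, and it is $0$ if $j=0$ or $k=0$.
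\item[(b)] If a sign vector $y$ has the same inner products with all the $x_j$ as $y_k$ does, then $y=y_k$ or $y,y_k\in\{\pm y_0\}$. The same holds with $x$ and $y$ exchanged.
\item[(c)] In some coordinate, every $x_j$ equals $1$ and every $y_k$ equals $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Append the $2M$ coordinates of Lemma~\ref{lem:rigid}. Append also two \emph{hub} coordinates, on which every $x_j$ is $(1,1)$ and every $y_k$ is $(1,-1)$. The Gram matrix is now zero. For each of these $2M+2$ new coordinates, put $t_i=x_0(i)y_0(i)$. Form a tree on the new coordinates by joining each one to the hub with the opposite value of $t$.

For each edge $R$ of the tree, add an index $R$, where $x_R$ and $y_R$ are $x_0$ and $y_0$ with the two entries in $R$ negated. For an old index $k$, we have $\ip{x_R}{y_k}=-2\sum_{i\in R}x_0(i)y_k(i)$, which vanishes for $k=0$. The symmetric formula holds as well, and $\ip{x_R}{y_{R'}}=4\sum_{i\in R\cap R'}t_i$. This proves (a).

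Let $y$ be as in (b). Comparing $x_R$ with $x_0$ along the tree shows that $t_ix_0(i)(y(i)-y_k(i))$ is constant over the new coordinates. If the constant is zero, then $y=y_k$ on the new coordinates, and hence everywhere by rigidity.

Otherwise, on the new coordinates we have $y=-y_k$ and $y_k=\pm y_0$. A vector $y_R$ differs from $y_0$ in exactly two of at least four new coordinates, so $k$ is an old index. The hubs then show that $y_k=y_0$ on the new coordinates. Both $y_k$ and $-y$ thus agree with $y_0$ on the new coordinates and are orthogonal to all the old $x_j$. By rigidity, both equal $y_0$. The other half of (b) is symmetric.

Finally, negating individual vectors preserves (a) and (b), and this achieves (c).
\end{proof}

\subsection{Cancelling the Gram matrix}

\begin{proposition}\label{prop:tags}
There is an absolute constant $C_1$ with the following property. Suppose that a system of length $N_1\ge3$ and size $P\ge2$ satisfies \textup{(a)--(c)}. Then for every odd $\Pi\ge C_1P\log P$, there is a frame of rank $2\Pi+2$ in $\{\pm1\}^{N_1+2\Pi}$.
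\end{proposition}

\begin{proof}
We append $\Pi$ \emph{slots}, each consisting of two coordinates. On a slot, a vector on the $x$ side is either \emph{active}, equal to $(u,-u)$, or \emph{passive}, equal to $(a,a)$. On the $y$ side, active means $(u,u)$ and passive means $(a,-a)$. We write an extended sign vector as $(x;u,a)$ or $(y;u,a)$, where $u,a\in\{0,\pm1\}^\Pi$ have complementary supports. Then
\begin{equation}\label{eq:pairing}
\ip{(x;u,a)}{(y;u',a')}=\ip xy+2(u\cdot a'+a\cdot u').
\end{equation}

Put $h=\lceil10\log\Pi\rceil$, with the natural logarithm. Divide the slots into $T=2hP$ \emph{triples} $J=\{J_1,J_2,J_3\}$ and $S=\Pi-3T$ \emph{singles}. For large $C_1$ we have $S\ge12T$, and $\Pi$ is as large as we need. The \emph{tags} are the sets $\{c\}$ for each single $c$, and the sets $\{J_1\}$, $\{J_2\}$, $J$ for each triple $J$. There are $\Pi$ tags. We omit the braces around one-element tags.

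For each tag $t$ we will define
\[
X_t=(x^t;\one_t,a^t),\qquad Y_t=(y^t;\one_t,b^t).
\]
For one-element tags, let $(x^t,y^t)=(x_0,y_0)$. For each index $j$ of the system, let $h$ of the triples have $(x^J,y^J)=(x_j,y_0)$, and let another $h$ have $(x^J,y^J)=(x_0,y_j)$. We want $X_t$ to be orthogonal to $Y_w$ for all tags $t,w$, that is,
\begin{equation}\label{eq:orth}
\tfrac12\ip{x^t}{y^w}+\one_t\cdot b^w+a^t\cdot\one_w=0.
\end{equation}
Choose the passive entries as follows, with all random choices independent.
\begin{enumerate}
\item For an ordered pair of distinct singles $(c,c')$, let $a^c(c')=-b^{c'}(c)$ be a random sign.
\item For a single $c$ and a triple $J$, let $a^c|_J$ and $b^c|_J$ be uniformly random nonconstant vectors in $\{\pm1\}^3$. For each tag $t\subseteq J$, put $b^t(c)=-a^c\cdot\one_t$ and $a^t(c)=-b^c\cdot\one_t$. These are signs.
\item Within a triple $J$, put $a^{J_1}|_J=-b^{J_1}|_J=(0,1,-1)$ and $a^{J_2}|_J=-b^{J_2}|_J=(1,0,-1)$.
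\item For an ordered pair of distinct triples $(J,K)$, choose $\alpha,\beta\in\{\pm1\}^3$ uniformly subject to $\sum_i\alpha_i+\sum_i\beta_i=-\frac12\ip{x^J}{y^K}\in\{0,\pm2\}$. Put
\begin{align*}
a^{J_1}|_K&=(1,-1,-\beta_1),& a^{J_2}|_K&=(-1,1,-\beta_2),& a^J|_K&=\alpha,\\
b^{K_1}|_J&=(-1,1,-\alpha_1),& b^{K_2}|_J&=(1,-1,-\alpha_2),& b^K|_J&=\beta.
\end{align*}
\end{enumerate}
Substitution, together with (a), verifies \eqref{eq:orth} in every case.

Call a single $c$ \emph{suitable} for a tag $t\subseteq J$ if both $\pi=a^c$ and $\pi=b^c$ satisfy the following: $\pi(J_3)=-\pi(J_i)$ when $t=J_i$, and $\pi(J_3)=\pi\cdot\one_J$ when $t=J$.

\begin{claim}\label{claim:random}
The choices can be made so that the following statements hold, as do their counterparts with the $x$ and $y$ sides exchanged.
\begin{enumerate}
\item[(R1)] Suppose that $u\in\{0,\pm1\}^\Pi$ satisfies $|a^c\cdot u|\le1$ for every single $c$. Then $u$ has at most one nonzero entry, or $u=\pm\one_J$ for a triple $J$.
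\item[(R2)] For every tag $w$ and index $j$, the entry $b^w(J_3)$ takes both values $\pm1$ as $J$ ranges over the triples with $x^J=x_j$.
\item[(R3)] For every triple $K$, there is a triple $J\ne K$ with $x^J=x_0$ such that $\beta_1=\beta_2=\alpha_3$ for the pair $(J,K)$.
\item[(R4)] Every tag contained in a triple has at least $S/3$ suitable singles.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
We show that each statement fails with probability $o(1)$ as $\Pi\to\infty$.

For (R1), fix a vector $u$ not of the listed forms. Suppose that its support meets exactly $g$ of the singles and triples. The variables $a^c\cdot u$ are independent as $c$ varies. Each is a sum of independent symmetric integer terms, one for each of these $g$ parts other than $c$, and each term is nonzero with probability at least $\frac13$.

If $g=1$, the one term has absolute value at least $2$ with probability at least $\frac13$. If $g\ge2$, fix two of the parts, and let $c$ be neither of them. With probability at least $\frac1{36}$, both terms are nonzero and share the sign of the remaining sum, where zero counts as positive. In either case, $u$ satisfies all the inequalities with probability at most $(35/36)^{S-2}$.

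For large $g$, at least $g/4$ terms are nonzero with probability tending to $1$. The Littlewood--Offord inequality of Erd\H{o}s~\cite{Erdos} then gives an absolute constant $g_0$ such that $\Pr(|a^c\cdot u|\le1)\le\frac1{16}$ whenever $g\ge g_0$. There are at most $3^\Pi\le9^S$ vectors $u$ in all, and polynomially many with $g<g_0$. A union bound proves (R1).

In (R2) there are at least $h-1$ independent entries, each taking each sign with probability at least $\frac13$. The total failure probability is at most $2\Pi P(2/3)^{h-1}=o(1)$.

In (R3) there are at least $hP-1$ independent trials. Each succeeds with probability $\frac1{10}$, because $\ip{x^J}{y^K}=0$. The total failure probability is at most $T(9/10)^{hP-1}=o(1)$.

Finally, the singles are suitable for a given tag independently with probability $\frac49$. So (R4) follows from the Chernoff bound and a union bound.
\end{proof}

Fix such choices and a single $c_0$, and put
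\[
X_*=(-x_0;\one_{c_0},a^{c_0}),\qquad Y_*=(-y_0;\one_{c_0},b^{c_0}).
\]
From now on, ``the $X$'s'' means the $\Pi+1$ vectors $X_t$ and $X_*$, and similarly for the $Y$'s. By (a) and \eqref{eq:orth}, every $X$ is orthogonal to every $Y$.

\begin{claim}\label{claim:closed}
Every sign vector orthogonal to the $X$'s lies in the span of the $Y$'s, and vice versa.
\end{claim}

\begin{proof}[Proof of the claim]
The two assertions have the same proof. Let $(y;u,a)$ be orthogonal to the $X$'s. Comparing $X_{c_0}$ with $X_*$ gives $\ip{x_0}y=0$. Orthogonality to $X_c$ then reads $a(c)+a^c\cdot u=0$ for every single $c$. So $u\ne0$ and $|a^c\cdot u|\le1$. By (R1), after a global change of sign, either $u=\one_{K_3}$ for a triple $K$, or $u=\one_w$ for a tag $w$.

Suppose that $u=\one_{K_3}$, and take $J$ from (R3). Orthogonality to $X_{J_1}$ and $X_{J_2}$ gives $a(J_1)=\beta_1$ and $a(J_2)=\beta_2$. Orthogonality to $X_J$ gives $\beta_1+\beta_2+\alpha_3+a(J_3)=0$, which is impossible.

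So $u=\one_w$. Put $\delta=a-b^w$, and subtract \eqref{eq:orth} from the orthogonality relations. The one-element tags show that $\delta$ vanishes except possibly at the slots $J_3$. The triples give
\[
\delta(J_3)=-\tfrac12\ip{x^J}{y-y^w}.
\]
Thus $\delta(J_3)$ has a common value on all triples with $x^J=x_j$. This value is at most $0$ if some such triple has $b^w(J_3)=1$, and at least $0$ if some such triple has $b^w(J_3)=-1$. By (R2), it is $0$.

Hence $a=b^w$, and $\ip{x_j}y=\ip{x_j}{y^w}$ for all $j$. By (b), $y-y^w$ is a multiple of $y_0$. So $(y;u,a)$ differs from $Y_w$ by a multiple of $Y_{c_0}-Y_*$.
\end{proof}

It remains to construct dual vectors. We need sign vectors $Y'_t$, indexed by the tags and $*$, such that $\ip{X_{t'}}{Y'_t}\ne0$ exactly when $t'=t$. We need sign vectors $X'_t$ dual to the $Y$'s in the same sense. In addition, every $X'$ must be orthogonal to every $Y'$.

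\emph{The indices $c_0$ and $*$.} Let $x^\circ$ and $y^\circ$ be $x_0$ and $y_0$ with the coordinate from (c) negated. Then $\ip{x_j}{y^\circ}=\ip{x^\circ}{y_j}=2$ for all $j$, and $\ip{x^\circ}{y^\circ}=0$. Let $e$ equal $1$ on the slots $J_3$ and $-1$ on all other slots, so that $\one_t\cdot e=-1$ for every tag $t$. Let $e'$ be $e$ with the entry at $c_0$ negated. Put
\[
X_*'=(x^\circ;0,e),\quad Y_*'=(y^\circ;0,e),\quad X'_{c_0}=(x^\circ;0,e'),\quad Y'_{c_0}=(y^\circ;0,e').
\]
By \eqref{eq:pairing}, these have the required inner products with the $X$'s, with the $Y$'s, and with each other.

\emph{The other indices.} Since $S/3>3T+1$, statement (R4) lets us match the tags contained in triples with distinct suitable singles other than $c_0$. The number $S-1-3T=\Pi-1-6T$ of remaining singles other than $c_0$ is even, and we match these in pairs. This defines a fixed-point-free involution $\mu$ on the tags other than $c_0$.

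Put $F_c=\{c\}$, $F_{J_i}=\{J_i,J_3\}$ for $i=1,2$, and $F_J=\{J_3\}$. Define $X'_t$ and $Y_t'$ by negating the passive entries of $X_{\mu(t)}$ and $Y_{\mu(t)}$ on $F_t$. By suitability, this negates $\one_t\cdot a^{\mu(t)}$ and $\one_t\cdot b^{\mu(t)}$, which are signs. It leaves the corresponding sums over every other tag unchanged. So $Y_t'$ has a nonzero inner product with $X_t$ and with no other $X$, and likewise for $X'_t$.

For tags $t,w\ne c_0$, equation \eqref{eq:pairing} now shows that $\ip{X'_w}{Y'_t}=0$ unless $w=\mu(t)$. In that case,
\[
\ip{X'_w}{Y'_t}=-4(\one_t\cdot b^w+a^t\cdot\one_w)=2\ip{x^t}{y^w}=0,
\]
because one of $t,w$ is a single. Finally, $X'_*$ and $X'_{c_0}$ are passive on every slot. They therefore have the same inner product with $Y'_t$ as with $Y_{\mu(t)}$, namely zero. The same holds with the sides exchanged.

\emph{The frame.} As the first family of Definition~\ref{def:frame}, take the $X$'s, beginning with $X_{c_0}$, followed by the $X'$'s. As the second family, take the $Y'$'s followed by the $Y$'s, in the matching order and with signs chosen to make the diagonal inner products positive. Let $p=\Pi+1$. Claim~\ref{claim:closed} gives (F1) and (F2).

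For (F3), choose two of the first $N_1$ coordinates. The vector $X_*$ differs from $X_{c_0}$ in all $N_1\ge3$ of those coordinates. Every other element of $V\setminus\{X_{c_0}\}$ differs from $X_{c_0}$ on the slot $c_0$.
\end{proof}

\subsection{Homology}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that the following holds for all sufficiently large $r$ and all $n\ge r$. Suppose that
\[
C\log r\,(\log\log r)^{11}\le i\le r,
\]
and that $i\equiv6\pmod 8$ if $r$ is even, while $i\equiv0\pmod8$ if $r$ is odd. Then $\Z$ is a direct summand of $\tilde H_i(\N(\I_n,r);\Z)$. Consequently, $\kappa(n,r)=(\log r)^{1+o(1)}$ uniformly for $n\ge r$.
\end{theorem}

\begin{proof}
Write $i=4\Pi+2$ if $r$ is even, and $i=4\Pi+4$ if $r$ is odd. In both cases $\Pi$ is odd. Put $N=2\lfloor r/2\rfloor$, $N_1=N-2\Pi$ and $L=\lceil\log_2r\rceil$. Then $N_1$ is even and $\frac r2-1\le N_1\le2^L$.

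For large $r$, Lemma~\ref{lem:bounded} provides a system of length $N_1$ and size $P=O(L\log^{10}L)$. If $C$ is large enough, then $\Pi\ge C_1P\log P$. Proposition~\ref{prop:tags} gives a frame of rank $2\Pi+2$ in $\{\pm1\}^N$, and Proposition~\ref{prop:frame} gives the summand. The last assertion follows from this and Theorem~\ref{thm:lower}.
\end{proof}

\begin{remark}\label{rem:small}
The hypothesis $n\ge r$ is nearly sharp. If $n<r$ and $C_0\sqrt h\le\frac{r-n}2$, then Lemma~\ref{lem:round}, applied to the midpoint of the cube, shows that any $h$ vertices form a simplex. Hence $\kappa(n,r)\ge c(r-n)^2-2$ for an absolute constant $c>0$. The conclusion $\kappa(n,r)=(\log r)^{1+o(1)}$ therefore fails once $n\le r-(\log r)^{1/2+\varepsilon}$, for any fixed $\varepsilon>0$.
\end{remark}

\section{Persistence}\label{sec:persistence}

We now show that no reduced homology class survives a single step of the filtration. At even scales we use the coordinate-by-coordinate contraction that is credited to Virk in~\cite{ASS}. That argument fails at odd scales, where we use a parity check instead.

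\begin{theorem}\label{thm:persistence}
For all $n\ge1$ and $r\ge0$, the inclusion $\iota_n\colon\N(\I_n,r)\hookrightarrow\N(\I_n,r+1)$ is null-homotopic.
\end{theorem}

\begin{proof}
Write $B_k(v)$ for the Hamming ball of radius $k$ about $v$. Suppose first that $r=2k$, and let $p_i$ set the first $i$ coordinates to $0$. Then
\[
p_{i-1}(B_k(v))\cup p_i(B_k(v))\subseteq B_k(p_{i-1}(v))\cup B_k(p_i(v)).
\]
The vertices $p_{i-1}(v)$ and $p_i(v)$ are equal or adjacent, so this set is a simplex at scale $2k+1$. Thus $\iota_n=p_0$ is joined to the constant map $p_n$ by a chain of contiguous maps.

Now let $r=2k+1$. We use induction on $n$, noting that the target is contractible for $n=1$. Let $p$ delete the last coordinate, and let $s\colon\{0,1\}^{n-1}\to\{0,1\}^n$ append the bit that makes the weight even.

Given $v\in\{0,1\}^{n-1}$, extend it to a vertex $\hat v$ whose weight has the parity of $k+1$. For $x\in B_{k+1}(v)$, the distance $d(s(x),\hat v)$ is at most $k+2$ and has the parity of $k+1$. So it is at most $k+1$. Hence $s$ is a simplicial map $\N(\I_{n-1},r+1)\to\N(\I_n,r+1)$.

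A simplex $\sigma\in\N(\I_n,r)$ lies in $B_k(v)\cup B_k(w)$ for some edge $vw$. Choose the names so that the weight of $v$ has the parity of $k+1$. Then $\sigma\subseteq B_{k+1}(v)$. If $x\in\sigma$ has even weight, then $sp(x)=x$. If $x$ has odd weight, then $d(x,v)\le k$ by parity, and $sp(x)$ is adjacent to $x$. In both cases $sp(x)\in B_{k+1}(v)$. So $\iota_n$ is contiguous to $s\circ\iota_{n-1}\circ p$, which is null-homotopic by induction.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

Our bounds on $\kappa(n,r)$ differ by a power of $\log\log r$, which we have not tried to optimize.

\begin{question}
Is $\kappa(n,r)=\Theta(\log r/\log\log r)$ for $n\ge r$? What is the least $r$ for which $\kappa(n,r)<r$ for some $n$?
\end{question}

We have not determined the order of the connectivity of the Vietoris--Rips complexes. In the sign vector model, no convex combination of the vertices of a simplex of $\VR(\I_{2r+1},r)$ is zero, since two independent samples from it would have mean distance $r+\frac12$. This gives an antipodal map to the $2r$-sphere. By the Borsuk--Ulam theorem and the coordinate retractions, $\VR(\I_n,r)$ is not $2r$-connected for $n>2r$. Theorem~\ref{thm:rips} gives a lower bound of order $r^{2/3}$.

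\begin{question}
For $n>2r$, is the connectivity of $\VR(\I_n,r)$ linear in $r$, or is the exponent $\frac23$ sharp?
\end{question}

Finally, Theorem~\ref{thm:upper} and Remark~\ref{rem:small} show that the behavior changes abruptly near $n=r$.

\begin{question}
For $\frac r2<n<r$, is $\kappa(n,r)$ equal, up to factors polynomial in $\log r$, to the least size of a non-simplex of $\N(\I_n,r)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AA} M.~Adamaszek and H.~Adams. On Vietoris--Rips complexes of hypercube graphs. \emph{J. Appl. Comput. Topol.}, 6:177--192, 2022.

\bibitem{ASS} H.~Adams, S.~Shukla, and A.~Singh. \v{C}ech complexes of hypercube graphs. \emph{Homology Homotopy Appl.}, 2025. Numbering follows arXiv:2212.05871.

\bibitem{AV} H.~Adams and \v{Z}.~Virk. Lower bounds on the homology of Vietoris--Rips complexes of hypercube graphs. \emph{Bull. Malays. Math. Sci. Soc.}, 47(3):72, 2024.

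\bibitem{AlonVu} N.~Alon and V.~H. Vu. Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs. \emph{J. Combin. Theory Ser. A}, 79:133--160, 1997.

\bibitem{BEG} M.~Bendersky, S.~Elia, and J.~Grbi\'c. Cohomological properties of the Vietoris--Rips complex of a hypercube graph. arXiv:2605.00705, 2026.

\bibitem{BG} M.~Bendersky and J.~Grbi\'c. On the connectivity of the Vietoris--Rips complex of a hypercube graph. arXiv:2311.06407, 2023.

\bibitem{Bjorner} A.~Bj\"orner. Topological methods. In \emph{Handbook of Combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem{BFW} J.~Briggs, Z.~Feng, and C.~Wells. Facets in the Vietoris--Rips complexes of hypercubes. Preprint, 2024.

\bibitem{BS} B.~Bukh and A.~Saatashvili. Maximal sets of a given diameter in Hamming cubes. Preprint, 2025.

\bibitem{CGST} W.~Cook, A.~M.~H. Gerards, A.~Schrijver, and \'E.~Tardos. Sensitivity theorems in integer linear programming. \emph{Math. Programming}, 34:251--264, 1986.

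\bibitem{Erdos} P.~Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem{Feng} Z.~Feng. Homotopy types of Vietoris--Rips complexes of hypercube graphs. arXiv:2305.07084, 2023.

\bibitem{FHV} F.~Frick, K.~Hosseini, and A.~Vasileuski. A $\Z_2$-topological framework for sign-rank lower bounds. arXiv:2604.01510, 2026.

\bibitem{GMW} F.~Galetto, J.~Monta\~no, and Z.~Wellner. Homology of Vietoris--Rips complexes of hypercube graphs via group actions. arXiv:2606.20784, 2026.

\bibitem{LSV} L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi. Discrepancy of set-systems and matrices. \emph{European J. Combin.}, 7:151--160, 1986.

\bibitem{Meshulam} R.~Meshulam. The clique complex and hypergraph matching. \emph{Combinatorica}, 21:89--94, 2001.

\bibitem{Sel} S.~Selvaraja. Collapsibility of Vietoris--Rips complexes of hypercube graphs in codimension two. arXiv:2611.20820, 2026.

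\bibitem{Shukla} S.~Shukla. On Vietoris--Rips complexes (with scale 3) of hypercube graphs. \emph{SIAM J. Discrete Math.}, 37(3):1472--1495, 2023.

\bibitem{Spencer} J.~Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.}, 289:679--706, 1985.

\bibitem{Virk} \v{Z}.~Virk. Contractibility of the Rips complexes of integer lattices via local domination. \emph{Trans. Amer. Math. Soc.}, 2025.

\bibitem{Zaremsky} M.~C.~B. Zaremsky. Contractible Vietoris--Rips complexes of $\Z^n$. \emph{Proc. Amer. Math. Soc.}, 2026.

\end{thebibliography}

\end{document}
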